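\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{conjecture*}{Integrality Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

\title[Counterexamples to the integrality conjecture]{Calabi--Yau quotients and counterexamples to Morrison's integrality conjecture}
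\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morrison's integrality conjecture predicts that the canonical coordinates of mirror symmetry are honest coordinates at every large complex structure limit. We disprove it. In every odd dimension $n\geq 3$ we find simply connected Calabi--Yau manifolds that have large complex structure limits and violate the conjecture at all of them. In dimension three, none of these limits has a smooth mirror. We also exhibit a simply connected threefold whose normalized Yukawa coupling is equal to $1/2$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The parameter $q$ of the Tate curve $\C^*/q^\Z$ can be recovered from Hodge theory: it equals $\exp(2\pi i t)$, where $t$ is the ratio of the periods over two integral cycles. This works because the monodromy around $q=0$ shifts $t$ by exactly $1$. The mirror map of a Calabi--Yau manifold is defined by the same recipe, and Morrison conjectured that the monodromy is again as small as the integral homology permits. In this article we show that this is false. Our examples are crepant resolutions of finite quotients, for which the integral lattice can be computed exactly.

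\subsection*{The integrality conjecture}

A \emph{Calabi--Yau manifold} is a simply connected smooth complex projective variety $X$ of dimension $n\geq 3$ with trivial canonical bundle and $h^{p,0}=0$ for $0<p<n$. Put $r=h^{n-1,1}(X)$. A \emph{large complex structure limit}, or maximally unipotent boundary point, is a family of deformations of $X$ over a punctured polydisc $(\Delta^*)^r$ whose monodromy is as degenerate as possible (see Definition~\ref{def:lcs}). Its monodromy logarithms $N_1,\dots,N_r$ single out integral classes $g_0,g_1,\dots,g_r$ in the middle cohomology, and an invertible integer matrix $m$ is defined by
\[
N_l\,g_k=m_{lk}\,g_0 .
\]
The \emph{canonical coordinates} are $q_k=\exp\big(2\pi i\int_{g_k}\Omega\big/\int_{g_0}\Omega\big)$, where $\Omega$ is a holomorphic volume form.

\begin{conjecture*}[Morrison {\cite{MorrisonGuide,MorrisonComp}}, see also {\cite[\S 5.2]{CoxKatz}}]
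At a maximally unipotent boundary point of the moduli space of a Calabi--Yau manifold, the matrix $m$ is invertible over $\Z$.
\end{conjecture*}

A ramified base change multiplies $\det m$ by its degree. A counterexample must therefore be one that cannot be repaired by a better choice of moduli space or of compactification. Our first result excludes all such choices at once, and also the choice of a different boundary point.

\begin{maintheorem}[Proposition~\ref{prop:existence} and Theorem~\ref{thm:BV}]\label{main:A}
For every $j\geq 1$ there is a Calabi--Yau manifold $X$ of dimension $2j+1$ with the following properties.
\begin{enumerate}[(i)]
\item The deformation class of $X$ has a large complex structure limit.
\item At every large complex structure limit of this deformation class, $\det m$ is divisible by $2^j$.
\end{enumerate}
In dimension three there are such examples with $(h^{1,1},h^{2,1})=(61-5k,\,k+1)$ for $k=1,3,4,\dots,9$.
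\end{maintheorem}

\subsection*{Mirror partners}

A large complex structure limit of threefolds determines a lattice $\Xi$ of rank $r$ with a symmetric trilinear form $\kappa$, the limit of the normalized Yukawa coupling in canonical coordinates. Mirror symmetry predicts that $(\Xi,\pm\kappa)$ is the cup product form on $H^2(Y,\Z)/\mathrm{torsion}$ of a mirror threefold $Y$.

\begin{maintheorem}[Corollary~\ref{cor:nomirror}]\label{main:B}
At no large complex structure limit of the threefolds in Theorem~\ref{main:A} is $(\Xi,\pm\kappa)$ the cup product form of a smooth projective threefold with trivial canonical bundle.
\end{maintheorem}

In these examples $\kappa$ is integral, and the obstruction is a congruence. Our last result shows that $\kappa$ need not be integral.

\begin{maintheorem}[Theorem~\ref{thm:Kummer}]\label{main:C}
There is a large complex structure limit of Calabi--Yau threefolds with $(h^{1,1},h^{2,1})=(27,3)$ at which
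\[
m=2\cdot\mathrm{Id}\qquad\text{and}\qquad \kappa_{123}=\pm\tfrac12 .
\]
A very general value of the canonical coordinates is taken by eight fibers, no two of which are birational.
\end{maintheorem}

\subsection*{Further discussion and remarks}

The conjecture grew out of the monodromy calculation for the mirror quintic in \cite{CDGP}. Deligne \cite{Deligne} gave a Hodge-theoretic interpretation of the canonical coordinates. Further evidence comes from Iritani's description of the integral structure for toric mirrors \cite{Iritani} and from the theorem of Ruddat and Siebert \cite{RuddatSiebert} that the Gross--Siebert families are written in canonical coordinates.

The closest earlier work in the opposite direction is that of Aspinwall and Morrison \cite{AspinwallMorrison}. They found a family of threefolds that are not simply connected, in which several members near the large complex structure limit share their rational Hodge structure; see also \cite{Szendroi}. Doran and Morgan \cite{DoranMorgan} showed that, for abstract hypergeometric variations of Hodge structure, compatibility with mirror symmetry is a genuine condition on the integral lattice.

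None of the manifolds used here is new. The threefolds of Theorem~\ref{main:A} are due to Borcea \cite{Borcea} and Voisin \cite{Voisin}, and they are known to have no mirror of Borcea--Voisin type. The higher-dimensional examples use the inductive construction of Cynk and Hulek \cite{CynkHulek}. The threefolds of Theorem~\ref{main:C} occur in the classification of Donagi and Wendland \cite{DonagiWendland}. What we add is the analysis of their integral lattices at the boundary.

In physics, large complex structure limits without a smooth mirror are attributed to orbifolds with discrete torsion \cite{VafaWitten} or to noncommutative resolutions \cite{KKSS}. Theorem~\ref{main:B} does not exclude partners of this kind. All our examples have $r\geq2$ and fail at the prime $2$. We do not decide the conjecture for one-parameter families, nor after inverting $2$.

\section{Large complex structure limits}\label{sec:lcs}

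In this section we recall Morrison's definitions and fix notation. For a smooth projective variety $X$ of dimension $n$, we write $H(X)=H^n(X,\Z)/\mathrm{torsion}$ and denote its intersection form by $Q$. We will repeatedly use the following observation: a sublattice of finite index in $H(X)$ on which $Q$ is unimodular is equal to $H(X)$.

\subsection{The monodromy matrix}

Let $\mathcal X\to(\Delta^*)^r$ be a smooth projective family of Calabi--Yau $n$-folds whose Kodaira--Spencer map is an isomorphism. Let $X$ be a fiber, put $H=H(X)$, and let $T_1,\dots,T_r$ be the monodromy operators around the coordinate hyperplanes.

\begin{definition}[\cite{MorrisonComp}]\label{def:lcs}
The family is a \emph{large complex structure limit} if the following conditions hold.
\begin{enumerate}[(i)]
\item Each $T_l$ is unipotent. We put $N_l=\log T_l$.
\item The weight filtration $W_0\subseteq W_1\subseteq\dots\subseteq W_{2n}=H_\Q$ of $N=\sum_l c_lN_l$, where all $c_l>0$, satisfies
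\[
\dim W_0=\dim W_1=1\qquad\text{and}\qquad\dim W_2=r+1 .
\]
\item Let $g_0,\dots,g_r$ be a basis of $W_2\cap H$ with $g_0\in W_0$. Then the matrix $m$ defined by $N_lg_k=m_{lk}g_0$, for $1\leq k,l\leq r$, is invertible over $\Q$.
\end{enumerate}
\end{definition}

On $W_2$ we have $N_l=T_l-1$, so that $N_l$ defines an element of the lattice
\[
\Xi=\Hom\big((W_2\cap H)/(W_0\cap H),\ W_0\cap H\big).
\]
The rows of $m$ are the coordinates of these elements. Hence
\begin{equation}\label{eq:index}
|\det m|=[\,\Xi:\Z N_1+\dots+\Z N_r\,].
\end{equation}

\subsection{The cubic form}

By condition (iii), we may identify $\Xi_\Q$ with the $\Q$-span of the $N_l$. In this way the elements of $\Xi$ become commuting operators on $H_\Q$.

\begin{definition}\label{def:kappa}
Suppose that $n=3$, and choose $g^*\in H$ with $Q(g^*,g_0)=1$. The \emph{cubic form} of the limit is defined by
\[
xyz\,g^*=\kappa(x,y,z)\,g_0\qquad\text{for }x,y,z\in\Xi .
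\]
\end{definition}

Normalize $\Omega$ by $Q(g_0,\Omega)=1$ and put $t_k=Q(g_k,\Omega)$. By the nilpotent orbit theorem, $\kappa$ is, up to sign, the value at the boundary of the Yukawa coupling $Q(\Omega,\partial_{t_i}\partial_{t_k}\partial_{t_l}\Omega)$. We note that $(\Xi,\kappa)$ depends only on $(H,Q)$, the filtration $W$ and the $\Q$-span of the $N_l$. In particular, it is unchanged by a monomial base change.

\begin{lemma}\label{lem:integral}
If $n=3$ and $\det m=\pm1$, then $\kappa$ takes integer values on $\Xi$.
\end{lemma}

\begin{proof}
By \eqref{eq:index}, the $N_l$ generate $\Xi$. Any product of four of them vanishes, so $N_iN_kN_l=(T_i-1)(T_k-1)(T_l-1)$ preserves $H$.
\end{proof}

\section{Borcea--Voisin manifolds}\label{sec:BV}

In this section we prove Theorems~\ref{main:A} and~\ref{main:B}. We first show that the middle cohomology of our manifolds is a tensor product of unimodular lattices. We then use this decomposition to describe all of their large complex structure limits.

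\subsection{K3 surfaces with an involution}

Let $S$ be a K3 surface with an involution $\iota$ that acts by $-1$ on $H^{2,0}(S)$. Denote by $L^\pm$ the eigenlattices in $L=H^2(S,\Z)$. We say that $(S,\iota)$ has \emph{type $k$} if $L^+$ has rank $20-k$ and discriminant group $(\Z/2)^{k+2}$. Throughout, we assume
\[
k\in\{1,3,4,5,6,7,8,9\}.
\]
By Nikulin's classification \cite{Nikulin}, pairs of type $k$ exist and form a single deformation class, and the fixed locus of $\iota$ is a disjoint union of $10-k$ smooth rational curves.

The lattice $L^-$ has signature $(2,k)$ and discriminant group $(\Z/2)^{k+2}$. Therefore $(L^-)^\vee=\frac12L^-$. We denote by $M$ the group $L^-$ equipped with one half of the intersection form, which we write as $(\cdot,\cdot)$. Then $M$ is a unimodular lattice of signature $(2,k)$. Since $L$ is unimodular, its orthogonal projection to $L^-_\Q$ has image $(L^-)^\vee$. This means that
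\begin{equation}\label{eq:surj}
(1-\iota^*)L=L^- .
\end{equation}

Let $e\in M$ be a primitive isotropic vector and put $K=e^\perp/\Z e$. For $v\in e^\perp_\Q$ we define $e\wedge v\in\mathfrak{so}(M_\Q)$ by
\[
(e\wedge v)(x)=(x,v)\,e-(x,e)\,v .
\]
This operator depends only on the class of $v$ in $K_\Q$. Every element of $\mathfrak{so}(M_\Q)$ that kills $e$ and maps $e^\perp$ into $\Q e$ is of this form.

\begin{lemma}\label{lem:even}
The lattice $K$ is unimodular, and $K^{\mathrm{ev}}=\{v\in K:(v,v)\in2\Z\}$ is a sublattice of index $2$. If $v\in K_\Q$ and $\exp(e\wedge v)$ preserves $M$, then $v\in K^{\mathrm{ev}}$.
\end{lemma}

\begin{proof}
Choose $f\in M$ with $(e,f)=1$. Then $e$ and $f$ span a unimodular sublattice whose orthogonal complement is isomorphic to $K$. Hence $K$ is unimodular of signature $(1,k-1)$. Since $2-k$ is not divisible by $8$, the lattice $K$ is odd. The map $v\mapsto(v,v)\bmod 2$ is linear, which proves the first claim.

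For the second claim, we compute
\[
\exp(e\wedge v)f=f-v+\big((f,v)-\tfrac12(v,v)\big)e .
\]
If this vector lies in $M$, then $v$ has a representative in $M$. For such a representative $(f,v)$ is an integer, and hence so is $\frac12(v,v)$.
\end{proof}

\subsection{The construction and its lattice}

Let $E$ be an elliptic curve, and let $(S_i,\iota_i)$ be pairs of type $k_i$ for $1\leq i\leq j$. Following \cite{Borcea,Voisin,CynkHulek}, we inductively define smooth projective varieties $X_i$ of dimension $2i+1$ with trivial canonical bundle, each with an involution $\sigma_i$ whose fixed locus $B_i$ is a smooth divisor.

We start with $X_0=E$ and $\sigma_0=-1$. Let $C_i\subseteq S_i$ be the fixed curve of $\iota_i$, and let
\[
\beta\colon Y_i\longrightarrow X_{i-1}\times S_i
\]
be the blow-up along $B_{i-1}\times C_i$. The involution $\sigma_{i-1}\times\iota_i$ lifts to $Y_i$, and its fixed locus is the exceptional divisor. We let $p\colon Y_i\to X_i$ be the quotient and $\sigma_i$ the involution induced by $\sigma_{i-1}\times\mathrm{id}$. Then $X_i$ is a crepant resolution of $(X_{i-1}\times S_i)/(\sigma_{i-1}\times\iota_i)$, and
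\begin{equation}\label{eq:fixed}
B_i\cong\big(B_{i-1}\times (S_i/\iota_i)\big)\sqcup\big((X_{i-1}/\sigma_{i-1})\times C_i\big).
\end{equation}
We write $M_0=H^1(E,\Z)$, and $M_i$ for the unimodular lattice attached to $(S_i,\iota_i)$.

\begin{proposition}\label{prop:lattice}
For $j\geq1$, the variety $X_j$ is a Calabi--Yau manifold, and there is a Hodge isometry
\[
H(X_j)\cong M_0\otimes M_1\otimes\dots\otimes M_j .
\]
In particular, $r=1+k_1+\dots+k_j$. For $j=1$ we have $h^{1,1}(X_1)=61-5k_1$.
\end{proposition}

\begin{proof}
The variety $X_j$ resolves the quotient of $\C\times S_1\times\dots\times S_j$ by the group generated by the maps $(z\mapsto\lambda-z)\times\iota_i$, where $\lambda$ runs through the period lattice of $E$. These generators have fixed points. Hence the quotient is simply connected by \cite{Armstrong}, and so is its resolution by \cite[Theorem 7.8]{Kollar}. The only invariant holomorphic forms on $E\times S_1\times\dots\times S_j$ are the constants and the top forms. Thus $X_j$ is a Calabi--Yau manifold.

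We prove the formula for $H(X_i)$ by induction, together with the following assertions: the odd rational cohomology of $X_i$ is concentrated in the middle degree, $\sigma_i$ acts on it by $-1$, and $B_i$ has no odd rational cohomology. All of this is clear for $i=0$.

Let $i\geq1$. The center of $\beta$ has no odd rational cohomology, so the odd rational cohomology of $Y_i$ is $H(X_{i-1})_\Q\otimes H^*(S_i,\Q)$. Its invariant part is $H(X_{i-1})_\Q\otimes (L_i^-)_\Q$. Together with \eqref{eq:fixed}, this proves the three assertions.

Now consider the homomorphism
\[
\Phi=p_*\beta^*\colon H(X_{i-1})\otimes H^2(S_i,\Z)\longrightarrow H(X_i).
\]
We have $p^*\Phi(x\otimes u)=\beta^*\big(x\otimes(u-\iota_i^*u)\big)$. By \eqref{eq:surj}, the map $p^*$ therefore identifies the image of $\Phi$ with $H(X_{i-1})\otimes L_i^-$. Since $p^*$ doubles the intersection form, the image of $\Phi$ is isometric to $H(X_{i-1})\otimes M_i$. This is a unimodular sublattice of finite index, and so it equals $H(X_i)$.

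Finally, $h^{1,1}(X_1)=1+(20-k_1)+4(10-k_1)$.
\end{proof}

From now on we write $X=X_j$ and $H=M_0\otimes\dots\otimes M_j$. Let $Z_i\subseteq\PP(M_{i,\C})$ be the quadric of isotropic lines, and let
\[
Z=\PP(M_{0,\C})\times Z_1\times\dots\times Z_j\subseteq\PP(H_\C)
\]
be the Segre embedding. The variety $Z$ is irreducible of dimension $r$ and spans $\PP(H_\C)$.

\begin{lemma}\label{lem:monodromy}
Consider a smooth projective family over a connected base whose fibers are deformation equivalent to $X$, and identify the lattice of one fiber with $H$ by parallel transport. Then the logarithm of every unipotent monodromy operator lies in
\[
\mathfrak g=\mathfrak{sl}(M_{0,\Q})\oplus\mathfrak{so}(M_{1,\Q})\oplus\dots\oplus\mathfrak{so}(M_{j,\Q}).
\]
\end{lemma}

\begin{proof}
The Kuranishi space of every deformation of $X$ is smooth of dimension $r$ by the Bogomolov--Tian--Todorov theorem. By the local Torelli theorem, the period map given by the line $H^{n,0}$ immerses it into $\PP(H_\C)$. Deforming $E$ and the pairs $(S_i,\iota_i)$, we obtain an open subset of $Z$ as periods. Hence the period map of the Kuranishi space of $X$ is a local isomorphism onto $Z$. By openness of versality and the identity theorem, this property persists along every deformation.

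It follows that, for a monodromy operator $T$, the varieties $T(Z)$ and $Z$ share an open subset and are therefore equal. If $T$ is unipotent, then $\exp(c\log T)$ preserves $Z$ for all $c\in\Z$, and hence for all $c\in\C$. Thus $\log T$ induces an element of $H^0(Z,T_Z)=\mathfrak g_\C$, from which it differs by a scalar. The scalar is zero because all of these operators are traceless. Since $\log T$ is rational, it lies in $\mathfrak g$.
\end{proof}

\subsection{Existence of large complex structure limits}

\begin{proposition}\label{prop:existence}
The deformation class of $X$ has a large complex structure limit.
\end{proposition}

\begin{proof}
We first construct a family of pairs of type $k$ over $(\Delta^*)^k$. Fix an ample class $h\in L^+$ on a pair $(S,\iota)$ of this type. Let $\omega\in M_\C$ satisfy $(\omega,\omega)=0$ and $(\omega,\bar\omega)>0$, and suppose that no $(-2)$-class of $L$ is orthogonal to both $\omega$ and $h$. By the Torelli theorem and the surjectivity of the period map, there is a unique marked K3 surface with period $\omega$ on which $h$ is ample. These surfaces form a family, and the isometry $\iota^*$ is induced by an involution on each of them (see \cite[Chapters 6, 7 and 15]{Huybrechts}).

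If $\delta$ is a $(-2)$-class orthogonal to $\omega$ and $h$, then $d=\delta-\iota^*\delta\in M$ is nonzero and orthogonal to $\omega$, and it satisfies $-4\leq(d,d)<0$. It therefore suffices to avoid the hyperplanes $d^\perp$ for such $d$.

The indefinite unimodular lattice $M$ contains a primitive isotropic vector $e$. Choose an isotropic $f\in M_\Q$ with $(e,f)=1$. For $w\in K_\C$ with imaginary part $y$, put $\omega(w)=\exp(e\wedge w)f$. Then $(\omega,e)=1$ and $(\omega,\bar\omega)=2(y,y)$. Suppose that $(y,y)>4$ and that $d$ is as above. The projection of $e$ to the negative definite space $\{\omega,\bar\omega\}^\perp$ has square $-1/(y,y)$. The Cauchy--Schwarz inequality gives $(d,e)^2<1$, so that $(d,e)=0$. Hence $d$ defines a class $\bar d\in K$ orthogonal to $y$.

The hyperplanes $\bar d^\perp$ with $-4\leq(\bar d,\bar d)<0$ are locally finite in the positive cone of $K_\R$. Choose a basis $v_1,\dots,v_k$ of $K_\Q$ in one connected component of their complement. After scaling the $v_l$, each $\exp(e\wedge v_l)$ extends to an isometry of $L$ that fixes $L^+$. The family with periods $\omega(\sum_l\tau_lv_l)$, for $\im\tau_l\gg0$, then descends to $(\Delta^*)^k$. Its monodromy logarithms are the $e\wedge v_l$, up to a common sign.

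We now apply the construction of $X$ to the product of these families with the Tate curve. By Proposition~\ref{prop:lattice}, the period map of the resulting family is a local isomorphism onto $Z$, so the Kodaira--Spencer map is an isomorphism. If $(v,v)>0$, then $e\wedge v$ has one Jordan block of size $3$, and its remaining blocks have size $1$. This gives condition (ii) of Definition~\ref{def:lcs}. Condition (iii) holds because the $v_l$ form a basis of $K_\Q$.
\end{proof}

\subsection{The failure of integrality}

\begin{theorem}\label{thm:BV}
At every large complex structure limit whose fibers are deformation equivalent to $X$, the integer $\det m$ is divisible by $2^j$.
\end{theorem}

We first determine the weight filtration of such a limit.

\begin{lemma}\label{lem:weights}
There are primitive vectors $e_i\in M_i$ for $0\leq i\leq j$, isotropic for $i\geq1$, such that $g_0=e_0\otimes\dots\otimes e_j$ and
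\[
W_2\cap H=(M_0\otimes e_1\otimes\dots\otimes e_j)+\sum_{i=1}^j e_0\otimes\dots\otimes e_i^\perp\otimes\dots\otimes e_j .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:monodromy}, the operator $N=\sum_lN_l$ lies in $\mathfrak g$. Complete it to an $\mathfrak{sl}_2$-triple in $\mathfrak g$. The semisimple element of the triple grades each $M_{i,\Q}$ by integer weights that are symmetric about $0$. The tensor product of these gradings splits $W$, and $W_0$ is the lowest weight space.

Since $\dim W_0=1$, the lowest weight space of each $M_{i,\Q}$ is a line. Let $e_i$ be a primitive generator of this line, and let $-d_i$ be its weight. Then $d_i>0$, so $e_i$ is isotropic for $i\geq1$, and we may arrange that $g_0=e_0\otimes\dots\otimes e_j$.

Since $\dim W_1=1$, the weight $-d_i+1$ does not occur in $M_{i,\Q}$. For $i\geq1$ the rank of $M_i$ is at least $3$, so some weight lies strictly between $-d_i$ and $d_i$. Hence $d_i\geq2$, and the vectors of weight $-d_i+2$ are orthogonal to $e_i$. This shows that $W_2$ is contained in the $\Q$-span of the right hand side. The right hand side is a primitive sublattice of rank $2+\sum_ik_i=r+1$, which proves the equality.
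\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BV}]
Put $K_i=e_i^\perp/\Z e_i$. By Lemma~\ref{lem:weights} and the unimodularity of the $K_i$, we have
\begin{equation}\label{eq:Xi}
\Xi\cong\Z\oplus K_1\oplus\dots\oplus K_j .
\end{equation}
Fix $l$, and let $N_l^{(0)},\dots,N_l^{(j)}$ be the components of $N_l\in\mathfrak g$. They are nilpotent. Since $N_lg_0=0$, we have $N_l^{(i)}e_i=0$ for all $i$. Since $N_lW_2\subseteq W_0$, we have $N_l^{(i)}e_i^\perp\subseteq\Q e_i$ for $i\geq1$. Therefore
\[
N_l^{(i)}=e_i\wedge v_{li}
\]
for some $v_{li}\in K_{i,\Q}$, and $v_{li}$ is the $K_i$-component of $N_l$ in \eqref{eq:Xi}.

The operator $T_l$ preserves the primitive sublattice $e_0\otimes\dots\otimes M_i\otimes\dots\otimes e_j$ of $H$ and acts on it by $\exp(e_i\wedge v_{li})$. By Lemma~\ref{lem:even}, we have $v_{li}\in K_i^{\mathrm{ev}}$. Hence all the $N_l$ lie in the sublattice $\Z\oplus K_1^{\mathrm{ev}}\oplus\dots\oplus K_j^{\mathrm{ev}}$, which has index $2^j$ in $\Xi$. The theorem now follows from \eqref{eq:index}.
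\end{proof}

\begin{corollary}\label{cor:nomirror}
Let $j=1$. At every large complex structure limit of the deformation class of $X$ there are $x,y\in\Xi$ such that $\kappa(x,x,y)$ is odd and $\kappa(x,y,y)=0$. Consequently, $(\Xi,\pm\kappa)$ is not the cup product form on $H^2(Y,\Z)/\mathrm{torsion}$ for any closed spin $6$-manifold $Y$.
\end{corollary}

\begin{proof}
Let $D$ be a generator of the group of endomorphisms of $M_0$ that kill $e_0$ and have image in $\Z e_0$. The proof of Theorem~\ref{thm:BV} shows that the $N_l$ lie in $\Q D\oplus(e_1\wedge K_{1,\Q})$. This space has dimension $r$, so they span it, and \eqref{eq:Xi} reads $\Xi=\Z D\oplus(e_1\wedge K_1)$.

Choose $v\in K_1$ with $(v,v)$ odd, and put $x=e_1\wedge v$ and $y=D$. Up to sign, we may take $g^*=f_0\otimes f_1$, where $Df_0=e_0$ and $(e_1,f_1)=1$. Then $x^2y\,g^*=\pm(v,v)\,g_0$ and $y^2=0$, which proves the first claim.

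On a closed spin $6$-manifold, Wu's formula gives $x^2y+xy^2\equiv\mathrm{Sq}^2(xy)\equiv0\pmod 2$ for all integral classes $x,y$ of degree $2$; compare \cite{Wall}. This proves the second claim.
\end{proof}

A smooth projective threefold with trivial canonical bundle is spin, so Theorem~\ref{main:B} follows.

\begin{example}
For $j=1$ and $k=1$ we obtain threefolds with Hodge numbers $(56,2)$. Here $K_1=\Z v$ with $(v,v)=1$, and the cubic term of the prepotential is $\pm\frac12t_0t_1^2$. The monodromy of any large complex structure limit shifts $t_1$ by even integers only.
\end{example}

\section{A Kummer threefold with fractional Yukawa coupling}\label{sec:Kummer}

In this section we prove Theorem~\ref{main:C}. We work with homology, which we identify with cohomology by Poincar\'e duality.

\subsection{The family}

Let $\HH$ be the upper half plane and let $\tau\in\HH^3$. Denote by $a_1,a_2,a_3$ the standard basis of $\C^3$ and put $b_i=\tau_ia_i$. We define
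\[
R=\Big\{\sum_ix_ia_i\ :\ x\in\Z^3,\ x_1+x_2+x_3\in2\Z\Big\},\qquad
\Lambda_\tau=R\oplus\Z b_1\oplus\Z b_2\oplus\Z b_3,\qquad A_\tau=\C^3/\Lambda_\tau .
\]
The abelian variety $A_\tau$ is isogenous to the product of the Tate curves with parameters $s_i=\exp(\pi i\tau_i)$, and it depends only on $(s_1,s_2,s_3)\in(\Delta^*)^3$.

Let $\gamma_i$ be the involution of $\C^3$ that fixes the coordinate $z_i$ and negates the other two. The group $G=\{1,\gamma_1,\gamma_2,\gamma_3\}$ preserves $\Lambda_\tau$ and $dz_1\wedge dz_2\wedge dz_3$. We consider the maps
\[
A_\tau\xrightarrow{\ \pi\ }A_\tau/G\xleftarrow{\ \rho\ }X_\tau ,
\]
where $X_\tau$ is the $G$-Hilbert scheme of $A_\tau$. By \cite{BKR}, the map $\rho$ is a projective crepant resolution. The action of $G$ on the family of the $A_\tau$ is locally a product, so the $X_\tau$ form a smooth projective family over $(\Delta^*)^3$. We drop $\tau$ from the notation when it is fixed.

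Put $V_i=\Q a_i\oplus\Q b_i$. We regard $V=V_1\otimes V_2\otimes V_3$ as a subspace of $H_3(A,\Q)=\bigwedge^3\Lambda_\Q$, and we write its elements as words, such as $a_1b_2b_3$. It is the subspace of $G$-invariants.

\begin{lemma}\label{lem:rational}
The variety $X$ is a Calabi--Yau threefold with $(h^{1,1},h^{2,1})=(27,3)$. The maps $\pi_*$ and $\rho_*$ identify $V$ and $H_3(X,\Q)$ with $H_3(A/G,\Q)$. Under this identification,
\[
Q=\pm2\,\epsilon_1\otimes\epsilon_2\otimes\epsilon_3 ,
\]
where $\epsilon_i$ is the alternating form on $V_i$ with $\epsilon_i(a_i,b_i)=1$.
\end{lemma}

\begin{proof}
The lattice $\Lambda$ is generated by vectors having a zero coordinate. Hence $\Lambda\rtimes G$ is generated by elements with fixed points, and $X$ is simply connected by \cite{Armstrong,Kollar}.

As a real torus with $G$-action, $A$ is the product of $\R^3/R$ and $\R^3/\Z^3$. In the first factor, $\gamma_i$ fixes two circles, which pass through the $G$-fixed points $0$ and $(\frac12,\frac12,\frac12)$. In the second factor it fixes four circles, each of which contains a $G$-fixed point. Thus $A^{\gamma_i}$ consists of eight elliptic curves, each of which is $G$-stable with quotient $\PP^1$. The cohomological McKay correspondence \cite{Yasuda} says that $X$ has the Hodge numbers of
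\[
H^*(A)^G\oplus\bigoplus_{i=1}^3H^{*-2}(A^{\gamma_i})^G(-1).
\]
This gives $h^{1,0}=h^{2,0}=0$, $h^{1,1}=3+24$ and $h^{2,1}=3$.

The space $A/G$ is an oriented rational homology manifold and $\rho$ has degree one. Hence $\rho^*$ is an isometric embedding on third rational cohomology, and it is an isomorphism because both spaces have dimension $8$. For $x,y\in V$ we have $\pi_*x\cdot\pi_*y=4\,x\cdot y$. Since $R$ has index $2$ in $\Z^3$, the intersection form of $A$ restricts to $\pm\frac12\epsilon_1\otimes\epsilon_2\otimes\epsilon_3$ on $V$.
\end{proof}

\subsection{The integral lattice}

Denote by $H\subseteq V$ the image of $H_3(X,\Z)$.

\begin{proposition}\label{prop:Kummerlattice}
The lattice $H$ has the basis
\[
a_1a_2a_3,\qquad b_1a_2a_3,\ \ a_1b_2a_3,\ \ a_1a_2b_3,\qquad
\tfrac12a_1b_2b_3,\ \ \tfrac12b_1a_2b_3,\ \ \tfrac12b_1b_2a_3,\qquad\tfrac12b_1b_2b_3 .
\]
\end{proposition}

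We obtain these classes from quotients of real tori by a single involution.

\begin{lemma}\label{lem:half}
Let $\gamma\in G\setminus\{1\}$, and let $P\subseteq\Lambda$ be a $\gamma$-stable sublattice of rank $3$ on which $\gamma$ has eigenvalues $1,-1,-1$. Let $[P]\in V$ be the $G$-invariant component of a generator of $\bigwedge^3P$. Then $\frac12[P]\in H$.
\end{lemma}

\begin{proof}
Put $A'=A/\gamma$. The quotient $(P_\R/P)/\gamma$ is a closed oriented $3$-manifold mapping to $A'$. It defines a class in $H_3(A',\Z)$ whose image in $H_3(A/G,\Q)$ is $\pm\frac12[P]$. We show that every class in $H_3(A',\Z)$ has image in $H$.

Let $C\subseteq A'$ be the singular locus, which is a smooth curve. Let $Y\to A'$ be the resolution obtained by blowing up $C$, and let $F\to C$ be the exceptional $\PP^1$-bundle. There is an exact sequence of integral homology groups
\[
H_3(Y)\longrightarrow H_3(A')\longrightarrow H_2(F)\longrightarrow H_2(Y)\oplus H_2(C).
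\]
The kernel of $H_2(F)\to H_2(C)$ is generated by one fiber $\ell_\alpha$ in each component $F_\alpha$ of $F$. Since $F_\alpha\cdot\ell_{\alpha'}=-2\delta_{\alpha\alpha'}$, these fibers are independent in $H_2(Y)$. The last map is therefore injective, and the first is surjective.

Choose a birational morphism $Y'\to Y$ of smooth projective varieties that resolves the rational map $Y\dashrightarrow X$ over $A/G$. It has degree one, so $H_3(Y',\Z)\to H_3(Y,\Z)$ is surjective. We may thus lift our class to $Y'$ and push it forward to $X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Kummerlattice}]
We apply Lemma~\ref{lem:half} to the following data and to their images under permutations of the indices:
\[
\begin{array}{c|c|c}
\text{basis of }P&\gamma&\pm[P]\\ \hline
2a_1,\ a_1+a_2,\ a_1+a_3&\gamma_1&2\,a_1a_2a_3\\
b_1,\ a_2+a_3,\ a_2-a_3&\gamma_1&2\,b_1a_2a_3\\
a_1+a_3,\ b_2,\ b_3&\gamma_2&a_1b_2b_3\\
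b_1,\ b_2,\ b_3&\gamma_1&b_1b_2b_3
\end{array}
\]
This shows that the eight listed vectors lie in $H$. By Lemma~\ref{lem:rational} they span a unimodular lattice of full rank, which must be $H$.
\end{proof}

\subsection{Canonical coordinates}

\begin{theorem}\label{thm:Kummer}
The family $(X_\tau)$ is a large complex structure limit with the following properties.
\begin{enumerate}[(i)]
\item We have $m=2\cdot\mathrm{Id}$, and the canonical coordinates are $q_i=s_i^2$.
\item In the corresponding basis $D_1,D_2,D_3$ of $\Xi$, we have $\kappa(D_1,D_2,D_3)=\pm\frac12$.
\item For very general $\tau$, the eight threefolds $X_{\tau+\nu}$ with $\nu\in\{0,1\}^3$ are pairwise not birational.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D_i$ be the operator on $V$ that acts on the factor $V_i$ by $b_i\mapsto a_i\mapsto0$. The loop around $s_i=0$ replaces $\tau_i$ by $\tau_i+2$, and hence $b_i$ by $b_i+2a_i$. Thus $N_i=2D_i$. The line $H^{3,0}(X_\tau)$ is spanned by
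\[
\Pi(\tau)=(b_1-\tau_1a_1)\otimes(b_2-\tau_2a_2)\otimes(b_3-\tau_3a_3)\in V_\C .
\]
The period map is an immersion and $h^{2,1}=3$, so the Kodaira--Spencer map is an isomorphism.

The space $W_{2l}=W_{2l+1}$ is spanned by the words with at most $l$ letters $b$. By Proposition~\ref{prop:Kummerlattice} we may take
\[
g_0=a_1a_2a_3,\quad g_1=b_1a_2a_3,\quad g_2=a_1b_2a_3,\quad g_3=a_1a_2b_3,\quad g^*=\pm\tfrac12b_1b_2b_3 .
\]
Then $N_lg_k=2\delta_{lk}g_0$, and the periods of $dz_1\wedge dz_2\wedge dz_3$ over $g_0,\dots,g_3$ are $1,\tau_1,\tau_2,\tau_3$. This verifies Definition~\ref{def:lcs} and proves (i). The $D_i$ form the basis of $\Xi$ dual to $g_1,g_2,g_3$, and $D_1D_2D_3\,g^*=\pm\frac12g_0$. This proves (ii).

For (iii), recall that the smallest primitive sub-Hodge structure of $H^3(X,\Z)/\mathrm{torsion}$ whose complexification contains $H^{3,0}$ is a birational invariant. Indeed, pullback along a birational morphism of smooth projective threefolds is split injective and is an isomorphism on $H^{3,0}$. For very general $\tau$, the coordinates of $\Pi(\tau)$ are linearly independent over $\Q$, so this substructure is all of $H$. A birational map between $X_\tau$ and $X_{\tau+\nu}$, with $\nu\in\Z^3$, therefore yields $\phi\in\mathrm{GL}(H)$ with
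\[
\phi\,\Pi(\tau)\in\C\,\Pi(\tau+\nu)=\C\,\exp\Big(-\sum_i\nu_iD_i\Big)\Pi(\tau).
\]
There are only countably many pairs $(\phi,\nu)$. Since $\tau$ is very general, this relation must hold identically on $\HH^3$. The vectors $\Pi(\tau)$ span $V_\C$ and vary in a connected family, so $\phi=c\exp(-\sum_i\nu_iD_i)$ for a rational scalar $c$. Taking determinants gives $c=\pm1$.

The coefficient of $a_1a_2b_3$ in $\phi(\frac12b_1a_2b_3)$ is $\mp\nu_1/2$. By Proposition~\ref{prop:Kummerlattice}, it follows that $\nu_1$ is even, and by symmetry $\nu\in2\Z^3$. Applying this to the differences of the eight given parameters proves (iii).
\end{proof}

By Lemma~\ref{lem:integral} and part (ii), no family with the same lattice, weight filtration and span of monodromy logarithms satisfies the integrality conjecture. By part (iii), the degree eight cover $s\mapsto q$ does not come from parametrizing the same threefolds several times.

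\end{document}
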